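\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Arbitrary Abelian and non-Abelian gauge potentials in cavity QED\\ with an optimal number of atomic levels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
One multilevel atom with static, linear couplings to $d$ cavity modes is shown to generate every $U(n)$ gauge potential in $d$ dimensions. Given a continuous vector potential and a continuous confining scalar potential, the atom can be chosen so that the low-energy sector of the cavity reproduces the minimally coupled Hamiltonian to any accuracy $\delta$ in resolvent norm. For a class of analytic potentials we determine the cost. A number of levels of order $n[\ln(1/\delta)]^{d/2}$ suffices, with couplings polynomial in $1/\delta$, and no scheme with polynomial couplings can improve this order. As an example, a six-level ladder in a four-mode cavity yields the $SU(2)$ instanton.
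\end{abstract}

\maketitle

{\it Introduction}. -- A slow degree of freedom that drags along a fast one behaves as if it were charged. This was recognized for molecules by Mead and Truhlar \cite{mead}, extended to degenerate levels and non-Abelian potentials by Wilczek and Zee \cite{wz}, and turned into a design tool for cold atoms by means of dark states \cite{ruseckas}. For cold atoms the gauge potential is shaped through the laser profiles. A cavity offers no such freedom, since its modes are harmonic and the dipole coupling is linear in the field.

Larson and Levin \cite{ll} observed that gauge potentials appear in cavity QED nonetheless. Completing the square in the field quadratures turns the dipole matrices into a vector potential, which is non-Abelian in two of the three models they studied. These potentials are constant matrices. Later work obtained an anomalous Hall effect of light \cite{hall}, Landau levels and topological bands on Fock-state lattices \cite{fock}, and $SU(2)$ link variables in a trapped ion \cite{yao}. Each of these schemes gives a particular family of fields. General Hamiltonians for oscillators are reached with time-dependent gate sequences \cite{gates}, which include Fourier synthesis of multimode potentials \cite{tgifs}. Static realizations of arbitrary lattice gauge fields use a separate unit at each lattice site \cite{dai}. To our knowledge it has remained open which gauge potentials a single atom with static couplings can produce, and how many levels it needs.

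In this Letter we show that it can produce all of them, and we find the optimal order of the number of levels. Our notion of simulation is a continuum version of that used for universal spin Hamiltonians, which are likewise built by eliminating high-energy states \cite{cmp}. The gauge fields are prescribed backgrounds; cavity models of dynamical gauge fields are treated in Ref.~\cite{valor}.

With $\hbar=1$ and $[\hat X_k,\hat P_l]=i\delta_{kl}$, an $N$-level atom in $d\geq2$ modes is described by
\begin{equation}\label{H}
H=\sum_{k=1}^d\frac{\omega_k}{2}\big(\hat X_k^2+\hat P_k^2\big)+H_a-\sum_{k=1}^dD_k\hat P_k .
\end{equation}
This is the Hamiltonian of Ref.~\cite{ll}, except that we allow arbitrary Hermitian $N\times N$ matrices $H_a$ and $D_k$. We choose an energy unit $\varepsilon$ and take the coupled quadratures as coordinates, $x_k=(\varepsilon/\omega_k)^{1/2}\hat P_k$, with momenta $p_k=-(\omega_k/\varepsilon)^{1/2}\hat X_k=-i\partial_k$. Then $h=H/\varepsilon$ reads
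\begin{equation}\label{h}
h=h_\nu+L_0+\sum_kx_kL_k,\quad
h_\nu=\sum_k\frac{p_k^2+\nu_k^2x_k^2}{2},
\end{equation}
where $\nu_k=\omega_k/\varepsilon$ and the $L_j$ are constant Hermitian matrices. The {\it strength} of the model is $\Lambda=\max_{j,k}\{\nu_k,\nu_k^{-1},\|L_j\|\}$.

A {\it target} is an operator
\begin{equation}\label{target}
h_T=\frac12\sum_k\big[p_k-A_k(x)\big]^2+V(x)
\end{equation}
on $L^2(\mathbb R^d;\mathbb C^n)$, defined by its quadratic form. Here $A_k$ and $V$ are continuous Hermitian matrix functions, the lowest eigenvalue of $V$ diverges as $|x|\to\infty$, and the zero of energy is such that $V\geq1$. We say that $h$ {\it reproduces} $h_T$ within $\delta$ if $h>0$ and
\begin{equation}\label{def}
\big\|h^{-1}-u\,h_T^{-1}u^\dagger\big\|\leq\delta
\end{equation}
for some matrix function $u(x)$ with $u^\dagger u=1$. We use the same terminology for any pair of positive operators. Errors add when such steps are composed.

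By the min-max principle, Eq.~(\ref{def}) implies that the reciprocals of the $j$th eigenvalues of $h$ and $h_T$ differ by at most $\delta$ for every $j$. In particular there are no spurious low-lying states, and $h\geq1/(1+\delta)$. Differentiating $e^{-ih(t-t')}h^{-1}ue^{-ih_Tt'}h_T\psi$ with respect to $t'$ gives
\begin{equation}
\|(e^{-iht}u-ue^{-ih_Tt})\psi\|\leq\delta\big(2\|h_T\psi\|+|t|\,\|h_T^2\psi\|\big).
\end{equation}
Since $u$ acts pointwise, the position distribution of the simulated particle is the quadrature distribution of the light.

To count levels we compactify each coordinate by
\begin{equation}
\theta_k=2\arctan x_k,\qquad z_k=e^{i\theta_k}=\frac{1+ix_k}{1-ix_k},
\end{equation}
so that $\theta_k'=d\theta_k/dx_k=1+\cos\theta_k$. Fix $\rho>0$ and $M\geq2$. Let $\mathcal A$ be the class of targets with
\begin{equation}\label{class}
A_k=\theta_k'\,a_k(\theta),\qquad V=x^2/2+w(\theta),
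\end{equation}
where $a_k$ and $w$ are $2\pi$-periodic in each angle, holomorphic for $\max_j|{\rm Im}\,\theta_j|<\rho$, and bounded there in norm by $M$. We write $\ell=\ln(1/\delta)$, and $c_d$, $C_d$ for positive constants that depend only on $d$. Our results are the following.

{\bf (I)} For every target, all mode frequencies $\omega_k>0$, and every $\delta>0$, there are an atom with finitely many levels and a unit $\varepsilon$ such that $h$ reproduces $h_T$ within $\delta$.

{\bf (II)} For small $\delta$ and every target in $\mathcal A$, this can be done with
\begin{equation}\label{upper}
N\leq C_d\,n\,(\ell/\rho)^{d/2},\qquad\Lambda\leq\delta^{-12}.
\end{equation}

{\bf (III)} For small $\delta$, if every target in $\mathcal A$ is reproduced within $\delta$ by some model (\ref{h}) with at most $N$ levels and strength at most $\Lambda$, then
\begin{equation}\label{lower}
N^2\ln(\Lambda/\delta)\geq c_d\,n^2\rho^{-d}\ell^{\,d+1}.
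\end{equation}

For $\Lambda\leq\delta^{-\beta}$, Eq.~(\ref{lower}) gives $N\geq c_d(1+\beta)^{-1/2}n(\ell/\rho)^{d/2}$. The level count (\ref{upper}) is therefore optimal in its dependence on $n$, $\rho$ and $\delta$. Here and below, ``small $\delta$'' means below a threshold that depends on $d$, $n$, $\rho$, $M$ and, in (II), on the ratios $\omega_k/\omega_l$. The symbol $\tilde O$ hides constants and powers of $\ell$ that depend on the same data.

We write $h_o=(p^2+x^2)/2$ and $h[\psi]$ for the quadratic form of $h$, and we use three standard facts. The first two are the variational principle and the localization formula for a real scalar function $\zeta$ \cite{cfks},
\begin{align}
\langle f,h^{-1}f\rangle&=\max_\psi\big(2{\rm Re}\langle f,\psi\rangle-h[\psi]\big),\label{var}\\
h[\zeta\psi]&={\rm Re}\langle\zeta^2\psi,h\psi\rangle+\tfrac12\|\psi\nabla\zeta\|^2.\label{ims}
\end{align}
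The third follows from the monotonicity of the inverse. If $\pm(h-h')\leq\eta h$ with $\eta\leq1/2$, then
\begin{equation}\label{stab}
\|h^{-1}-h'^{-1}\|\leq2\eta\|h^{-1}\|.
\end{equation}
For instance, changing $A_k$ and $V$ uniformly by a small amount $\delta$ changes $h_T^{-1}$ by at most $C_d\delta$.

{\it Dark-state model}. -- We begin with a quantitative form of the usual adiabatic projection. Let $u(x)$ be smooth with $u^\dagger u=1$, and put $\Pi=uu^\dagger$ and $Q=1-\Pi$. Consider
\begin{equation}\label{dark}
h=h_o+U(x)+G(x),\qquad Gu=0,\quad G\geq\Gamma Q,
\end{equation}
with continuous Hermitian $U$ and $G$. Let $K\geq1$ be a uniform bound for $\|U\|$, $\|\nabla^2\Pi\|$ and $(\sum_k\|\partial_k\Pi\|^2)^{1/2}$. Splitting $\partial_k(u\psi)$ into its $\Pi$ and $Q$ parts gives the projected operator
\begin{equation}\label{hu}
h_u=\frac12\sum_k(p_k-iu^\dagger\partial_ku)^2+\frac{x^2}{2}+u^\dagger Uu+\Phi_u,
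\end{equation}
where $\Phi_u=\frac12\sum_k(\partial_ku)^\dagger Q\,\partial_ku$. We claim that if $h_u\geq1/2$ and $\Gamma\geq200K^3$, then $h>0$ and
\begin{equation}\label{lemma1}
\|h^{-1}-uh_u^{-1}u^\dagger\|\leq220K^3/\Gamma .
\end{equation}

For $\phi=\Pi\phi$ and $\chi=Q\chi$, the off-diagonal matrix element of $h$ is $\langle\chi,T\phi\rangle$ with
\[
T=U-\tfrac12(\nabla^2\Pi)-\sum_k(\partial_k\Pi)\partial_k .
\]
From $\|\phi\|^2\leq2h[\phi]$ and $\|\nabla\phi\|^2\leq2h[\phi]+2K\|\phi\|^2\leq6Kh[\phi]$ we obtain $\|T\phi\|^2\leq25K^3h[\phi]$. Moreover $h[\chi]\geq\Gamma\|\chi\|^2/2$. If $\mathcal D$ is the block-diagonal part of $h$, it follows that $h=\mathcal D^{1/2}(1+Y)\mathcal D^{1/2}$, where $Y$ is off-diagonal and $\|Y\|^2\leq50K^3/\Gamma\leq1/4$. Hence $h>0$ and
\[
h^{-1}=\mathcal D^{-1/2}\big[1-Y+Y^2(1+Y)^{-1}\big]\mathcal D^{-1/2}.
\]
The first term differs from $uh_u^{-1}u^\dagger$ by at most $2/\Gamma$. The other two have norms at most $2\|Y\|\Gamma^{-1/2}$ and $4\|Y\|^2$. Adding the three contributions proves Eq.~(\ref{lemma1}).

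{\it Detuned model}. -- To make dark states the lowest states we shall use $G=B^\dagger B$, with a rectangular matrix $B=B_0+\bar B(x)$ and $\bar B=\sum_kx_kB_k$. This $G$ is quadratic in $x$ and is not a dipole coupling. It can be obtained from one by letting far-detuned levels cancel part of the field energy, as happens at the critical point of the Rabi model \cite{hwang}.

Let $W$ be a constant Hermitian matrix, and suppose that
\begin{equation}\label{h1}
h_1=h_o+W+B^\dagger B\geq1/2 .
\end{equation}
Let $\nu_k\geq1$, and let a second rectangular matrix $C(x)=\sum_kx_kC_k$ satisfy
\begin{equation}\label{complete}
\bar B^\dagger\bar B+C^\dagger C=\frac12\sum_k(\nu_k^2-1)x_k^2 .
\end{equation}
We add one level for each row of $C$ and define, for $s>0$,
\begin{equation}\label{detuned}
h=\begin{pmatrix}h_1+C^\dagger C&sC^\dagger\\ sC&h_\nu+s^2\end{pmatrix}.
\end{equation}
By Eq.~(\ref{complete}) the upper left block equals $h_\nu+W+B_0^\dagger B_0+B_0^\dagger\bar B+\bar B^\dagger B_0$. Thus $h$ has exactly the cavity form (\ref{h}). We show that
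\begin{equation}\label{lemma2}
\|h^{-1}-h_1^{-1}\oplus0\|\leq\frac{4}{\sum_k\nu_k}+\frac{C_d\,\nu_{\max}^4(1+\|W\|)^2}{s^2}.
\end{equation}

On a vector $(\phi,\chi)$, the form of $h$ is $h_1[\phi]+h_\nu[\chi]+\|C\phi+s\chi\|^2$. Therefore $h>0$ and $\Delta=h_1^{-1}\oplus h_\nu^{-1}-h^{-1}\geq0$, which implies $\|\Delta\|\leq\|\Delta_{11}\|+\|\Delta_{22}\|$. Both $\Delta_{22}$ and $h_\nu^{-1}$ are bounded by $2/\sum_k\nu_k$. This accounts for the first term of Eq.~(\ref{lemma2}).

To bound $\Delta_{11}$, take a unit vector $f$ in the span of the eigenfunctions of $h_1$, which is dense, and set $\phi=h_1^{-1}f$. The potential is confining, so $\phi$ and $\nabla\phi$ decay exponentially in $L^2$ and all moments below are finite. The trial vector $(\phi,-C\phi/s)$ in Eq.~(\ref{var}), together with $\|C_k\|\leq\nu_k$, gives
\[
\langle f,\Delta_{11}f\rangle\leq\frac{h_\nu[C\phi]}{s^2}\leq\frac{d\,\nu_{\max}^4\,y}{s^2},\quad y=\sum_kh_o[x_k\phi].
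\]
We have $h_o\leq h_1+\|W\|$ and $\|\phi\|\leq2$, hence $\||x|\phi\|^2\leq4+8\|W\|$. Also $\|x^2\phi\|^2\leq2y$. Equation (\ref{ims}) for $h_1$, with $\zeta=x_k$ and summed over $k$, now yields
\[
y\leq\sqrt{2y}+2d+\|W\|(4+8\|W\|).
\]
Thus $y\leq C_d(1+\|W\|)^2$, and Eq.~(\ref{lemma2}) follows.

These two steps already give an inhomogeneous non-Abelian field with few levels. Take four modes of equal frequency and $q=x_4+i\sum_{j=1}^3x_j\sigma_j$, so that $q^\dagger q=qq^\dagger=x^2$. For $\kappa>0$ choose $B=\sqrt\gamma\,(q,\,-\kappa)$, $C=\sqrt\gamma\,(0,\,q)$, $W=0$ and $\nu_k^2=1+2\gamma$. Equation (\ref{detuned}) becomes a ladder of three doublets,
\begin{equation}\label{six}
h=h_\nu+\begin{pmatrix}0&-\gamma\kappa q^\dagger&0\\-\gamma\kappa q&\gamma\kappa^2&s\sqrt\gamma\,q^\dagger\\0&s\sqrt\gamma\,q&s^2\end{pmatrix}.
\end{equation}
The dark frame is the block column $u=(x^2+\kappa^2)^{-1/2}\binom{\kappa}{q}$, and $\Gamma=\gamma\kappa^2$. In Eq.~(\ref{hu}) we find
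\begin{equation}
iu^\dagger\partial_ku=\frac i2\,\frac{q^\dagger\partial_kq-(\partial_kq)^\dagger q}{x^2+\kappa^2},\quad
\Phi_u=\frac{2\kappa^2}{(x^2+\kappa^2)^2},
\end{equation}
and $h_u\geq2$ by the diamagnetic inequality. The vector potential is the $SU(2)$ instanton of size $\kappa$ \cite{bpst}, whose description as a Berry connection is well known \cite{adhm}. By Eqs.~(\ref{lemma1}) and (\ref{lemma2}), the six-level atom (\ref{six}) reproduces a trapped particle in this field within $O(\gamma^{-1/2}+\gamma^2/s^2)$ at fixed $\kappa$.

{\it Lattice model}. -- We next generate $h_o+U$, where $U(\theta)$ is any Hermitian $r\times r$ trigonometric polynomial of degree at most $m\geq2$ in each angle. It has of order $r^2m^d$ coefficients, and we store them in the entries of a matrix $W$ of size only $O(rm^{d/2})$. The idea of writing all monomials as products from two small connected families is due to Boralevi {\it et al.}, who used it for determinantal representations \cite{boralevi}.

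Let $I=\{-m,\dots,m\}$. We need a set $S\subset I^d$ that is connected by nearest-neighbor bonds and satisfies
\begin{equation}\label{S}
S=-S,\qquad S-S\supset I^d,\qquad|S|\leq C_dm^{d/2}.
\end{equation}
For $d=2j$ take $S=(I^j\times\{0\})\cup(\{0\}\times I^j)$. For $d=2j+1$ let $t=\lceil\sqrt m\rceil$, $I'=I\cap t\mathbb Z$ and $I''=\{-t,\dots,t\}$. Take the union of $I^j\times\{0\}\times I'$, $\{0\}\times I^j\times I''$ and the axis $\{0\}\times\{0\}\times I$. The axis joins all the layers, and $I'-I''\supset I$, so Eq.~(\ref{S}) holds.

Place $r$ atomic levels on each site $\alpha\in S$, with amplitudes $\phi_\alpha\in\mathbb C^r$. For each bond $(\alpha,\alpha+e_k)$ of $S$ define
\begin{equation}
(B\phi)_{\alpha k}=\sqrt\gamma\,\big[(1-ix_k)\phi_{\alpha+e_k}-(1+ix_k)\phi_\alpha\big].
\end{equation}
Write $\phi_\alpha=z^\alpha c_\alpha$ with $z^\alpha=\prod_kz_k^{\alpha_k}$. Then $|(B\phi)_{\alpha k}|^2=\gamma(1+x_k^2)|c_{\alpha+e_k}-c_\alpha|^2$. The dark states are those with constant $c_\alpha$, and their frame is
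\begin{equation}
u=|S|^{-1/2}(z^\alpha)_{\alpha\in S}\otimes1_r .
\end{equation}
If $\phi$ is orthogonal to them, then $\sum c_\alpha=0$ and $|\phi|^2=(2|S|)^{-1}\sum_{\alpha,\alpha'}|c_\alpha-c_{\alpha'}|^2$. The Cauchy-Schwarz inequality along a path in $S$ bounds each term of the sum by $|S|\,|B\phi|^2/\gamma$. Hence $B^\dagger B\geq\gamma|S|^{-2}Q$ for all $x$.

Since $S=-S$, the connection $iu^\dagger\partial_ku$ vanishes, and
\[
\Phi_u=\frac1{2|S|}\sum_{\alpha,k}\alpha_k^2(1+\cos\theta_k)^2 .
\]
Expand $U-\Phi_u=\sum_{\mu\in I^d}U_\mu z^\mu$. For each $\mu$ pick $\alpha_\mu,\alpha'_\mu\in S$ with $\alpha'_\mu-\alpha_\mu=\mu$, and set
\begin{equation}\label{W}
W=\frac{|S|}2\sum_\mu|\alpha_\mu\rangle\langle\alpha'_\mu|\otimes U_\mu+{\rm h.c.}
\end{equation}
Then $u^\dagger Wu=U-\Phi_u$. The projection (\ref{hu}) of $h_1=h_o+W+B^\dagger B$ is thus exactly $h_o+U$. The constant $K$ for this projection can be taken as $\|W\|+C_dm^2$, and
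\begin{equation}\label{Wnorm}
\|W\|\leq|S|(2m+1)^d\big(\sup\|U\|+2dm^2\big).
\end{equation}

Finally, $B_k^\dagger B_l=0$ for $k\neq l$ and $B_k^\dagger B_k\leq4\gamma$. Whenever all $\nu_k^2\geq1+8\gamma$, Eq.~(\ref{complete}) is solved by the column $C$ with the $d$ blocks $x_k[(\nu_k^2-1)/2-B_k^\dagger B_k]^{1/2}$. The resulting cavity model (\ref{detuned}) has
\begin{equation}\label{count}
N=(d+1)\,r\,|S|
\end{equation}
levels.

{\it Universal model}. -- Consider now a target in $\mathcal A$. Narasimhan and Ramanan \cite{nr} showed that every connection has the form $iv^\dagger dv$, using plane waves with modulated amplitudes. To keep the number of components linear in $n$ we use matrix amplitudes. These produce a commutator error, which we remove by an iteration on shrinking complex strips, as in averaging theory \cite{neishtadt}.

Let $\lambda\geq4dM$ be an integer and let $b_k(\theta)$ be Hermitian with norm at most $2M$. Let $v$ be the $2dn\times n$ column with blocks
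\begin{equation}
z_k^{\mp\lambda}g_{k\pm},\qquad g_{k\pm}=(2d)^{-1/2}\big(1\pm d\,b_k/\lambda\big)^{1/2}.
\end{equation}
Then $v^\dagger v=\sum g_{k\pm}^2=1$ and
\begin{equation}
iv^\dagger\partial_{\theta_l}v=b_l+\mathcal N_l(b),\quad
\mathcal N_l(b)=i\sum_{k,\pm}g_{k\pm}\partial_{\theta_l}g_{k\pm}.
\end{equation}
For real $\theta$, $\mathcal N_l$ is Hermitian because $\sum g_{k\pm}^2$ is constant.

Let $|\cdot|_\sigma$ be the supremum of the operator norm over all components and over $\max_j|{\rm Im}\,\theta_j|<\sigma$. For holomorphic $b,b'$ with $|b|_\sigma,|b'|_\sigma\leq2M$, the binomial series gives $|g|_\sigma\leq1$ and $|g-g'|_\sigma\leq d|b-b'|_\sigma/\lambda$. By Cauchy's estimate,
\begin{equation}
|\mathcal N(b)-\mathcal N(b')|_{\sigma-\tau}\leq\frac{4d^2}{\lambda\tau}|b-b'|_\sigma .
\end{equation}
Take $\tau=8d^2/\lambda$ and iterate $b^{(j+1)}=a-\mathcal N(b^{(j)})$ from $b^{(0)}=0$. As long as $j\tau<\rho$, induction gives $|b^{(j+1)}-b^{(j)}|_{\rho-j\tau}\leq2^{-j}M$ and $|b^{(j+1)}|_{\rho-j\tau}\leq2M$. We choose
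\[
\lambda=\lceil32d^2\ell/\rho\rceil,\qquad j=\lfloor\rho/(2\tau)\rfloor\geq2\ell-1,
\]
and $b=b^{(j)}$. For small $\delta$ this gives
\begin{equation}\label{frame}
|b+\mathcal N(b)-a|_{\rho/2}\leq2^{-j}M\leq\delta .
\end{equation}

The proof of (II) now takes five steps, each with error at most $C_d\delta$. Every operator in the chain reproduces $h_T$ within $C_d\delta$. For small $\delta$ it is therefore at least $1/2$, as the next step requires.

(i) Replace $A_k$ by $iv^\dagger\partial_kv$, using Eqs.~(\ref{frame}) and (\ref{stab}).

(ii) The result is the projection (\ref{hu}), onto the frame $v$, of $h_o+U$ with
\begin{equation}
U=v(w-\Phi_v)v^\dagger+\Gamma(1-vv^\dagger).
\end{equation}
Here the second term plays the role of $G$ in Eq.~(\ref{dark}). For real $x$ the first two derivatives of $v$ are $O(\lambda^2)$, so $K=\tilde O(1)$. By Eq.~(\ref{lemma1}), $\Gamma=\tilde O(\delta^{-1})$ suffices.

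(iii) On the strip of width $\rho/2$, both $v(\theta)$ and $v(\bar\theta)^\dagger$ are holomorphic and bounded by $\sqrt{2d}\,e^{\lambda\rho/2}$. For small $\delta$, Cauchy's estimate then gives $|U|_{\rho/4}\leq\delta^{-C_d}$. The Fourier coefficients of $U$ are thus at most $\delta^{-C_d}\exp(-\rho\sum_k|\mu_k|/4)$. Truncating the series at a suitable degree $m\leq C_d\ell/\rho$ changes $U$ by at most $\delta$ for real $\theta$, and Eq.~(\ref{stab}) applies.

(iv) Generate the truncated potential by the lattice model with $r=2dn$. Equation (\ref{Wnorm}) gives $\|W\|=\tilde O(\delta^{-1})$. By Eq.~(\ref{lemma1}), applied with the gap $\gamma/|S|^2$, we may take $\delta^{-4}\leq\gamma=\tilde O(\delta^{-4})$.

(v) Fix $\varepsilon$ by $\min_k\nu_k^2=1+8\gamma$ and add the detuned levels. By Eq.~(\ref{lemma2}), $s^2=\tilde O(\delta^{-11})$ suffices.

The final model has strength $\tilde O(\delta^{-11})$. By Eqs.~(\ref{S}) and (\ref{count}) it has at most $C_dn(\ell/\rho)^{d/2}$ levels. Replacing $\delta$ by $\delta/C_d$ proves (II).

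To prove (I), let two targets $h_T,h_T'$ agree for $|x|\leq R$, and let $V,V'\geq V_R$ for $|x|\geq R/2$. Take $0\leq\zeta\leq1$ with $\zeta=1$ for $|x|\leq R/2$, $\zeta=0$ for $|x|\geq R$, and $|\nabla\zeta|\leq2/R$. For a unit vector $f$ put $\psi=h_T^{-1}f$, so that $\|\psi\|^2\leq h_T[\psi]\leq1$. The trial vector $\zeta\psi$ in Eq.~(\ref{var}), combined with Eq.~(\ref{ims}), gives
\begin{align*}
\langle f,(h_T^{-1}-h_T'^{-1})f\rangle&\leq\|(1-\zeta)^2\psi\|+2R^{-2}\\
&\leq V_R^{-1/2}+2R^{-2}.
\end{align*}
The same holds with the targets exchanged. At an arbitrarily small cost we may therefore interpolate any target, outside a large ball, to $A_k=0$ and $V=1+x^2/2$. The functions $a_k$ and $w$ of Eq.~(\ref{class}) are then continuous on the torus. Approximate them uniformly by Hermitian trigonometric polynomials, adding a small constant to $w$ to keep $V\geq1$. By Eq.~(\ref{stab}) the cost is again arbitrarily small. The new target lies in $\mathcal A$ with $\rho=1$ and some $M$, so (I) follows from (II).

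{\it Minimal models}. -- It remains to prove (III), where no adiabatic structure may be assumed. We use a metric entropy argument \cite{kt}: there are more distinguishable targets than distinguishable small atoms. The encoding $u$ may depend on the target in any way, so the targets must be told apart by gauge-invariant data.

Put $m=\lfloor\ell/(16d\rho)\rfloor$ and $\xi=1/[n(1+e^\rho)]$. Consider the targets with $w={\rm diag}(1+i/n)_{i=1}^n$, with $a_k=0$ for $k\neq2$, and with
\begin{equation}\label{family}
(a_2)_{ij}=\xi\Big[\sin\theta_1+\delta^{1/4}\!\!\sum_{\mu\in\{1,\dots,m\}^d}\!\!c^{ij}_\mu\sin(\mu\cdot\theta)\Big].
\end{equation}
The $c^{ij}_\mu=c^{ji}_\mu$ are integers in $[0,\delta^{-1/8}]$. On the strip of width $\rho$ the second term in the bracket is at most $m^d\delta^{1/16}$, so these targets belong to $\mathcal A$ for small $\delta$. Their number is at least $\exp(n^2m^d\ell/16)$.

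We first show that, for small $\delta$, two distinct members $h_T,h_T'$ of this family obey
\begin{equation}\label{sep}
\|uh_T^{-1}u^\dagger-u'h_T'^{-1}u'^\dagger\|>3\delta
\end{equation}
for all encodings $u,u'$ into the same atom. Suppose not. The matrix function $Z=u'^\dagger u$ is a contraction and commutes with scalar functions of $x$. Multiplying the operator in Eq.~(\ref{sep}) by $u$ on the right, and by $u'^\dagger$ or $u^\dagger$ on the left, bounds both $Zh_T^{-1}-h_T'^{-1}Z$ and $h_T^{-1}-Z^\dagger h_T'^{-1}Z$ by $3\delta$. Thus
\begin{equation}\label{Z}
\|Zh_T^{-1}-h_T'^{-1}Z\|\leq3\delta,\quad\|(1-Z^\dagger Z)h_T^{-1}\|\leq6\delta .
\end{equation}

Let $\|\phi\|_J=\|h_o^J\phi\|$ for integer $J\geq1$. The operator $h_T-h_o$ is of first order, and each derivative of its coefficients is bounded uniformly over the family and in $\delta$. Hence $h_T^J$ has the same domain as $h_o^J$, and $\|h_T^J\phi\|$ is uniformly equivalent to $\|\phi\|_J$. Let $T$ be a fixed noncommutative polynomial in the $x_k$ and $h_T$, and $T'$ the same polynomial in the $x_k$ and $h_T'$. For $J$ large enough,
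\begin{equation}\label{match}
E_T(\chi,\phi)\equiv\langle\chi,ZT\phi\rangle-\langle T'^\dagger\chi,Z\phi\rangle=O(\delta)\|\chi\|_J\|\phi\|_J .
\end{equation}
Indeed, $E_{x_k}=0$, and the case $T=h_T$ is the first bound in Eq.~(\ref{Z}) taken between $h_T'\chi$ and $h_T\phi$. Products follow from $E_{T_1T_2}(\chi,\phi)=E_{T_1}(\chi,T_2\phi)+E_{T_2}(T_1'^\dagger\chi,\phi)$.

Such polynomials include the kinetic momenta $\pi_k=i[h_T,x_k]$ and the matrix $w=h_T-\frac12\sum_k(\pi_k^2+x_k^2)$. They therefore include the spectral projectors $\Pi_i=|i\rangle\langle i|$ of $w$, and the field strength
\[
F=-i[\pi_1,\pi_2]=\theta_1'\theta_2'\,\partial_{\theta_1}a_2 .
\]
Choose an entry $(i,j)$ in which the two targets differ, and define the scalar function $f=F_{ij}^2-F_{ij}'^2$. Let $\phi=\Pi_i\phi$ be smooth with compact support. Apply Eq.~(\ref{match}) to $T=\Pi_iF\Pi_jF\Pi_i=F_{ij}^2\Pi_i$, and again to $T=\Pi_i$ with $F_{ij}'^2\chi$ in place of $\chi$. Subtraction gives
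\[
\langle\chi,fZ\phi\rangle=O(\delta)\|\chi\|_J\|\phi\|_J .
\]
The function $Z\phi$ need not be smooth. However, $\psi=h_T'^{-J}Zh_T^J\phi$ satisfies $\|\psi\|_J=O(1)\|\phi\|_J$, and telescoping Eq.~(\ref{Z}) gives $\|\psi-Z\phi\|=O(\delta)\|\phi\|_J$. The choice $\chi=f\psi$ then yields $\|Zf\phi\|^2=O(\delta)\|\phi\|_J^2$. By the second bound in Eq.~(\ref{Z}),
\begin{equation}\label{fsmall}
\|f\phi\|^2=O(\delta)\|\phi\|_J^2 .
\end{equation}

We now bound $f$ from below. It factors as $f=(\theta_1'\theta_2')^2f_-f_+$ with $f_\pm=\partial_{\theta_1}(a_2\pm a_2')_{ij}$. The function $f_-$ is a combination of $m^d$ orthogonal cosines. Its mean square on the torus is at least $\xi^2\delta^{1/2}/2$, and $\sup f_-^2$ is at most $2m^d$ times that mean square. Remove from the torus the points where $|\cos\theta_1|<t$ or some $|\theta_k|>\pi-t$. For a suitable $t=c_dm^{-d}$ these fill a fraction at most $1/(4m^d)$, so the remaining set carries at least half of $\int f_-^2\,d\theta$.

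On the remaining set $|x_k|\leq2/t$ and $\theta_k'\geq t^2/3$. For small $\delta$ we also have $|f_+|\geq\xi(2t-2\delta^{1/8}m^{d+1})\geq\xi t$ there. Let $\phi$ be $|i\rangle$ times a dilated smooth cutoff that equals $1$ for $\max_k|x_k|\leq2/t$. Since $dx\geq2^{-d}d\theta$, we get $\delta^{1/2}\leq\tilde O(1)\|f\phi\|^2$, whereas $\|\phi\|_J=\tilde O(1)$. For small $\delta$ this contradicts Eq.~(\ref{fsmall}), which proves Eq.~(\ref{sep}).

Next we count atoms. A model (\ref{h}) of strength at most $\Lambda$ obeys
\[
h\geq\frac{x^2}{2\Lambda^2}-\Lambda-\sqrt d\,\Lambda|x|\geq\frac{x^2}{4\Lambda^2}-(1+d)\Lambda^4 .
\]
If it reproduces a target within $\delta\leq1$, then also $h\geq1/2$, and so $1+x^2\leq C_d\Lambda^6h$. Suppose that two such models have the same number $N'$ of levels, and that each of their parameters $\nu_k^2$ and $L_j$ differs in norm by at most $c_d\delta\Lambda^{-6}$. For a suitable $c_d$, Eq.~(\ref{stab}) shows that their inverses differ by at most $\delta$. By Eq.~(\ref{sep}) they cannot reproduce distinct members of the family.

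The parameters lie in a ball of radius $\Lambda^2$ in a normed space of real dimension $(d+1)N'^2+d$. By volume comparison, this ball is covered by $(C_d\Lambda^8/\delta)^{(2d+1)N'^2}$ sets of diameter $c_d\delta\Lambda^{-6}$. Each set serves at most one member of the family. Summing over $N'\leq N$ we find
\begin{equation}
e^{n^2m^d\ell/16}\leq N\,(C_d\Lambda^8/\delta)^{(2d+1)N^2}.
\end{equation}
Taking logarithms proves (III).

{\it Concluding remarks}. -- Harmonic modes and static linear couplings place no restriction on the gauge potentials that a cavity can exhibit at low energy. The constant potentials of Ref.~\cite{ll} extend to arbitrary position-dependent $U(n)$ fields, with an independently prescribed scalar potential. For the class $\mathcal A$ the atom needs only about as many levels as the square root of the number of Fourier coefficients of the field. In a bimodal cavity this is of order $n\ln(1/\delta)$.

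These are statements about the closed system (\ref{H}) with freely chosen dipole matrices. We have imposed no selection rules or sum rules and have not included losses, so the natural setting is one with engineered couplings, such as Raman-assisted ones \cite{dimer}. The construction needs widely separated energy scales, and we have not optimized the exponent in $\Lambda\leq\delta^{-12}$. Small models like Eq.~(\ref{six}) are the more plausible candidates for an experiment. The best exponent remains open, as does the question whether superpolynomial couplings can reduce the number of levels.

\end{document}
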